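\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{A bound on the number of minimal codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2013, Alahmadi, Aldred, dela Cruz, Sol\'e and Thomassen asked
how many minimal codewords a binary linear code of length $n$ and dimension $k$ can have.
We answer this question for all $n$ and $k$ up to an absolute constant factor:
the maximum is of order $2^{k-n}\sum_{j=1}^{n-k+1}\binom{n}{j}$.
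\end{abstract}

\section{Introduction}
\label{s:intro}

Minimal codewords entered coding theory with the decoding algorithm of Hwang~\cite{Hwa} from 1979,
and they also describe the access structures of linear secret sharing schemes~\cite{Mas}.
A non-zero word of a binary linear code is \emph{minimal} if its support contains the support of no other non-zero codeword.
The supports of the minimal codewords are the circuits of the matroid formed by the columns of a parity-check matrix.
Hence, the maximum number $M(n,k)$ of minimal codewords in a binary linear code of length $n$ and dimension $k$
is also the maximum number of circuits in a binary matroid with $n$ elements and rank $n-k$.

Ashikhmin and Barg~\cite{AB} counted the minimal codewords of a random code, which gives a lower bound on $M(n,k)$,
and Alahmadi et al.\ raised the corresponding extremal problem.
\begin{prob}[Alahmadi, Aldred, dela Cruz, Sol\'e and Thomassen~\cite{A1,A2}]
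\label{p:main}
How large is $M(n,k)$? In particular, how fast does it grow when the rate $k/n$ is fixed?
\end{prob}
For rates at most $1/2$, random codes match the trivial bound $M(n,k)\le 2^k-1$~\cite{A1}.
For higher rates, Agrell~\cite{Agr} improved the trivial bound by a factor that is at most linear in $n$, and
D\'osa, Szalkai and Laflamme~\cite{DSL} showed that $M(n,k)\le\binom{n}{k-1}$.
If $k/n$ tends to $R\in(1/2,1)$, these results only place the exponent $\frac{1}{n}\log_2M(n,k)$ asymptotically between
\[H(R)+R-1\qquad\mbox{and}\qquad\min\{R,H(R)\},\]
where $H$ is the binary entropy function.
More recently, dela Cruz and Kurz~\cite{CK} studied codes with fixed redundancy $t=n-k$.
They determined $M(k+2,k)$, improved the upper bound for every fixed $t$ by a factor that tends to one as $t$ grows, and
made a conjecture implying that $M(k+t,k)=(k/(t+1))^{t+1}+O(k^t)$.

We show that random codes are optimal up to a constant factor for all lengths and dimensions.
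\begin{thm}
\label{t:main}
There is an absolute constant $K$ such that, for all $1\le k\le n$,
\[\frac{1}{16}\cdot 2^{k-n}\sum_{j=1}^{n-k+1}\binom{n}{j}\;\le\; M(n,k)\;\le\; K\cdot 2^{k-n}\sum_{j=1}^{n-k+1}\binom{n}{j}.\]
\end{thm}
The new part is the upper bound. It solves Problem~\ref{p:main} up to a constant factor, and it shows that
the exponent is $H(R)+R-1$ for every rate $R>1/2$.
Taking the maximum over $k$, we get that the largest number of circuits in a binary matroid with $n$ elements
is $\Theta\left((3/2)^n/\sqrt{n}\right)$.
For fixed redundancy $t$ and large $k$, we get
\[M(k+t,k)=\Theta\left(\frac{k^{t+1}}{2^t\,(t+1)!}\right)\]
with constants independent of $t$.
The lower bound alone shows that the conjecture of dela Cruz and Kurz fails for large $t$.
In fact, it fails for $t=5$: the $16$ vectors of odd weight in $\FF_2^5$ contain $16\cdot15\cdot14\cdot12\cdot8/6!=448$ circuits of size six,
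each vector can be repeated equally often, and $448/16^6>1/6^6$.
We do not determine the best constant $K$, and our argument is specific to the binary field.

We bound the number of circuits by showing that a random experiment outputs each of them with large probability,
as Karger and Stein~\cite{KS} did for minimum cuts; see~\cite{CCZ} for random deletion in regular matroids.
Combining several such probabilities through the AM-GM inequality is a technique that
Kr\'al', Norin and Volec~\cite{KNV} used for induced cycles.

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

Set $r=n-k$ and $h=r+1$.
The columns of a parity-check matrix form a set $E$ of $n$ labelled vectors spanning $\FF_2^r$;
the same vector may appear several times.
A \emph{cycle} is a subset of $E$ with sum zero, and a \emph{circuit} is a minimal non-empty cycle.
We write $\spn{X}$ for the span of $X$, and $A\lesssim B$ if $A$ is at most an absolute constant times $B$.

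We first recall the argument from~\cite{AB} for the lower bound.
Choose the $n$ vectors independently and uniformly from $\FF_2^r$, and note that $\prod_{a\ge1}(1-2^{-a})>1/4$.
A given set of $j\le h$ of them is a circuit with probability at least $2^{-r}/4$.
If it is, then the other $n-j\ge r-j+1$ vectors extend it to a spanning set with probability at least $1/4$.
Linearity of expectation gives the lower bound.

We turn to the upper bound.
Every circuit lies in a spanning set of size $h$, and every such set contains exactly one circuit.
So, $M(n,k)\le\binom{n}{h}$, and we may assume that $h$ exceeds any given absolute constant.
We will find an absolute constant $\eps_0\le 1/10$ such that
\begin{equation}
M(n,n-r)\lesssim\frac{1}{\eps\, 2^r}\binom{n}{h}
\qquad\mbox{if $2h<n\le(2+\eps_0)h$ and $\eps=1-\frac{2h}{n}$.}
\label{e:main}
\end{equation}
Let us check that this suffices.
If $n\le 2h+\sqrt{h}$, then $\sum_{j=1}^h\binom{n}{j}\gtrsim 2^n$ and the trivial bound $2^k$ is enough.
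If $2h+\sqrt{h}<n\le(2+\eps_0)h$, then $1/\eps\le 3\sqrt{h}$.
Each of the ratios $\binom{n}{j}/\binom{n}{j-1}$ with $h-1/\eps\le j\le h$ is then $1+O(\eps)$,
so $\sum_{j=1}^h\binom{n}{j}\gtrsim\eps^{-1}\binom{n}{h}$ and \eqref{e:main} applies.
Finally, if $n>(2+\eps_0)h$, set $n'=\lfloor(2+\eps_0)h\rfloor$.
A random $n'$-element subset of $E$ is spanning and contains a given circuit with probability at least $\binom{n'}{h}/\binom{n}{h}$.
Therefore, $M(n,n-r)/\binom{n}{h}\le M(n',n'-r)/\binom{n'}{h}\lesssim 2^{-r}$ by \eqref{e:main}.

From now on, $n$ and $\eps$ are as in \eqref{e:main}, and $u=n-2h=\eps n$.
Given an integer $m$ with $1\le m\le h$ and a real $\varphi\in[0,1/2]$, consider the following experiment.
\begin{itemize}
\item Choose uniformly at random $h-m$ disjoint pairs of elements of $E$ and a set $T$ of $2m$ further elements.
      Let $U$ be the span of the sums of the pairs.
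\item Call $e\in T$ \emph{pinned} if $e\notin U+\spn{T\setminus\{e\}}$.
      Delete each element of $T$ that is not pinned independently with probability $\varphi$.
\item Among the cycles that consist of one element from each pair and some of the remaining elements of $T$,
      output one uniformly at random. If there is none, output nothing.
\end{itemize}
The \emph{weight} $w_{m,\varphi}(C)$ of a circuit $C$ is the probability that $C$ is the output.
Since there is at most one output, we have the following.

\begin{lem}
\label{l:sum}
For all $m$ and $\varphi$, the weights $w_{m,\varphi}(C)$ of all circuits $C$ sum to at most~$1$.
\end{lem}

We now estimate the weights of a fixed circuit $C$.
Let $s=h-|C|$, which is the codimension of $\spn{C}$, and let $p=n-|C|=h+s+u$.
Order $C$ as $z_1,\ldots,z_{h-s}$ and $E\setminus C$ as $x_1,\ldots,x_p$, independently and uniformly at random.
For $s<m\le h$ and $0\le v\le u$, set $i=h-m$ and
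\begin{align*}
U_m&=\spn{z_1+x_1,\ldots,z_i+x_i}, & Y_m&=\{z_{i+1},\ldots,z_{h-s}\},\\
W_{m,v}&=U_m+\spn{Y_m\cup X_{m,v}}, & X_{m,v}&=\{x_{i+1},\ldots,x_{h+s+v}\}.
\end{align*}
Pinned elements of $Y_m\cup X_{m,v}$ are defined as above, with $U=U_m$ and $T=Y_m\cup X_{m,v}$.
We will work with three quantities:
\begin{itemize}
\item $R(m,v)$ is the expected dimension of $W_{m,v}$, which is non-decreasing in $m$ and in $v$,
\item $f(m,v)$ is the expected proportion of pinned elements in $Y_m$, which is non-increasing in $v$, and
\item $d_m$ is the codimension of $U_m+\spn{Y_m}$ in $\FF_2^r$, which is a random variable.
\end{itemize}
The pinned elements of $X_{m,v}$ are linearly independent modulo $U_m+\spn{Y_m}$, so there are at most $d_m$ of them.

\begin{lem}
\label{l:weight}
If $s<m\le h$ and $\varphi\in[0,1/2]$, then
\[\ln w_{m,\varphi}(C)\ge\ln\frac{\binom{2m}{m-s}}{4^m\binom{n}{h-s}}+R(m,0)\ln 2+\varphi(m-s)f(m,0)-3\varphi\,\EE d_m-2\varphi^2m.\]
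\end{lem}

\begin{proof}
With probability $2^i\binom{2m}{m-s}/\binom{n}{h-s}$, the circuit $C$ has one element in each pair and its other elements in $T$.
Conditioned on this event, the pairs and $T$ are distributed as $\{z_1,x_1\},\ldots,\{z_i,x_i\}$ and $Y_m\cup X_{m,0}$.
Fix them, and let $\alpha$ and $\beta$ be the numbers of pinned elements in $Y_m$ and in $X_{m,0}$, respectively.
No element of $Y_m$ is deleted with probability $(1-\varphi)^{m-s-\alpha}$.
If this happens and $D$ is the deleted set, then the candidates for the output are the solutions of a consistent system of linear equations,
and their number is $2^{i+2m-|D|-\dim(U_m+\spn{T\setminus D})}$.
Absorbing the factor $2^{|D|}$ into the distribution of $D$, we see that $C$ is the output with probability
\[2^{-i-2m}(1-\varphi)^{m-s-\alpha}(1+\varphi)^{m+s-\beta}\;\EE\,2^{\dim(U_m+\spn{T\setminus D'})},\]
where $D'$ contains each non-pinned element of $X_{m,0}$ independently with probability $2\varphi/(1+\varphi)\le2\varphi$.
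Some set of at most $d_m$ elements of $X_{m,0}$ spans $W_{m,0}$ together with $U_m$ and $Y_m$.
Hence, the dimension in the exponent has expectation at least $\dim W_{m,0}-2\varphi d_m$.
By Jensen's inequality and $\beta\le d_m$, the displayed probability is at least
\[2^{-i-2m}\,2^{\dim W_{m,0}}\,(1-\varphi^2)^m\,e^{\varphi\alpha-3\varphi d_m}.\]
Since $1-\varphi^2\ge e^{-2\varphi^2}$, another application of Jensen's inequality finishes the proof.
\end{proof}

The next lemma says that $d_m$ is rarely much larger than $s$. We prove it in Section~\ref{s:codim}.

\begin{lem}
\label{l:codim}
Apart from $O\left(2^{-r}\binom{n}{h}\right)$ exceptional circuits, every circuit satisfies
\[\EE\,2^{d_m}\lesssim 2^sm^{10}\qquad\mbox{whenever $\max\{s^2,\eps^{-2}\}\le m\le h$.}\]
\end{lem}

The exceptional circuits are few enough for \eqref{e:main}, so suppose that $C$ is not exceptional.
Setting $\ell_m=s+12\log_2m$, we get from Jensen's and Markov's inequalities that
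\begin{equation}
\EE d_m\lesssim\ell_m\qquad\mbox{and}\qquad\PP(d_m>\ell_m)\lesssim m^{-2}
\label{e:codim}
\end{equation}
for $m$ as in the lemma.
Let $\sigma$ be the smallest of the numbers $1/\eps,2/\eps,4/\eps,\ldots$ that is at least $s$, and let $m_0=\lceil\sigma^2\rceil$.
In Lemma~\ref{l:weight}, decreasing $m$ from $h$ to $m_0$ increases the first term but may decrease $R(m,0)$.
We show that $R(m,0)$ can drop substantially only if many elements of $C$ are pinned.

\begin{lem}
\label{l:loss}
There is an absolute constant $K_0\ge1$, independent of the choice of $\eps_0\le1/10$, such that if $m_0\le h$, then
\[R(h,0)-R(m_0,0)\le K_0(1+F),\qquad\mbox{where}\quad F=\sum_{m=m_0+1}^{h}\left(\frac{m_0}{m}\right)^{1/6}\frac{f(m,0)}{\sqrt{m}}.\]
\end{lem}

\begin{proof}
Let $m\ge m_0$ and $1\le v\le u$.
The dimension of $W_{m,v}$ exceeds that of $W_{m,v-1}$ exactly when the last element of $X_{m,v}$ is pinned. By symmetry,
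\begin{equation}
R(m,v)-R(m,v-1)\le\EE d_m/m.
\label{e:stepv}
\end{equation}
Next let $m>m_0$, $z=z_{i+1}$ and $x=x_{i+1}$, and let $W$ be spanned by $U_m$ and the elements of $Y_m\cup X_{m,v}$ other than $z$ and $x$.
Then $W_{m,v}=W+\spn{z,x}$ and $W_{m-1,v}=W+\spn{z+x}$.
The two dimensions differ by at most one, and they differ only if $z\notin W$ and $x\notin W$.
In that case, either $z\in W+\spn{x}$ or both $z$ and $x$ are pinned.
Since $X_{m,v}\setminus\{x\}$ can replace $X_{m,v-1}$ without changing the joint distribution,
\[\PP(z\notin W\mbox{ and }z\in W+\spn{x})=f(m,v-1)-f(m,v).\]
Given $U_m$ and the sets $Y_m$ and $X_{m,v}$, the elements $z$ and $x$ are independent and uniform in these sets.
So, both are pinned with probability at most $f(m,v)\ell_m/m+\PP(d_m>\ell_m)$, and
\begin{equation}
R(m,v)-R(m-1,v)\le f(m,v-1)-f(m,v)+\frac{f(m,0)\ell_m}{m}+O(m^{-2}).
\label{e:stepm}
\end{equation}

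Let $t$ be a power of two such that $m_1=tm_0<h$. Set $m_2=\min\{2m_1,h\}$ and $v_1=\lceil t^{1/6}\sqrt{m_1}\rceil$.
We have $v_1\le u$ because $t^{1/6}\sqrt{m_1}\le m_1/\sqrt{m_0}\le\eps h\le u$.
Moreover, $\ell_m\lesssim t^{-1/3}\sqrt{m_1}$ for $m_1\le m\le m_2$ because $s\le t^{-1/2}\sqrt{m_1}$ and $\log_2m\lesssim m_1^{1/6}\le t^{-1/3}\sqrt{m_1}$.
For every $v\in\{1,\ldots,v_1\}$,
\[R(m_2,0)-R(m_1,0)\le\bigl(R(m_2,v)-R(m_1,v)\bigr)+\bigl(R(m_1,v)-R(m_1,0)\bigr).\]
We bound the first bracket using \eqref{e:stepm} and the second using \eqref{e:stepv} and \eqref{e:codim}, and then we average over $v$.
The differences $f(m,v-1)-f(m,v)$ telescope, and we obtain
\begin{align*}
R(m_2,0)-R(m_1,0)&\lesssim\sum_{m=m_1+1}^{m_2}f(m,0)\left(\frac{1}{v_1}+\frac{\ell_m}{m}\right)+\frac{1}{m_1}+\frac{v_1\ell_{m_1}}{m_1}\\
&\lesssim\sum_{m=m_1+1}^{m_2}\frac{f(m,0)}{t^{1/6}\sqrt{m_1}}+t^{-1/6}.
\end{align*}
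Summing over $t=1,2,4,\ldots$ gives the lemma.
\end{proof}

Pinned elements increase the weight in Lemma~\ref{l:weight}, and we now average over $m$ so that this gain pays for the loss.
Set $\lambda=12K_0$ and $\eps_0=1/\lambda$. Since $\eps\le\eps_0/2$, we have $\lambda/\sqrt{m}\le1/2$ for $m\ge m_0$.

Suppose first that $m_0\le h$.
Let $\omega_m=(m_0/m)^{1/6}/(6m)$ for $m_0<m\le h$.
These numbers sum to at most one, and we choose $\omega_{m_0}\ge0$ to make the sum equal to one.
Note that $\sum_m\omega_m\ln(m/m_0)=O(1)$. Define
\[w_\sigma=\sum_{m=m_0}^h\omega_m\,w_{m,\lambda/\sqrt{m}}.\]
If $m\ge m_0$, then $s\le\sqrt{m}\le m/2$, $\binom{2m}{m-s}\gtrsim4^m/\sqrt{m}$ and $\EE d_m\lesssim\sqrt{m}$ by \eqref{e:codim}.
So, Lemma~\ref{l:weight} yields
\[\ln w_{m,\lambda/\sqrt{m}}(C)\ge\ln\frac{2^{R(m_0,0)}}{\sqrt{m}\binom{n}{h-s}}+\frac{\lambda}{2}\sqrt{m}\,f(m,0)-O(1).\]
The weighted AM-GM inequality and Lemma~\ref{l:loss} now give
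\[\ln w_\sigma(C)\ge\ln\frac{2^{R(m_0,0)}}{\sigma\binom{n}{h-s}}+\frac{\lambda F}{12}-O(1)\ge\ln\frac{2^{R(h,0)}}{\sigma\binom{n}{h-s}}-O(1).\]
If $m_0>h$, then $\sigma>\sqrt{h}$, and we define $w_\sigma=w_{h,0}$ and apply Lemma~\ref{l:weight} directly.
In both cases,
\begin{equation}
w_\sigma(C)\gtrsim\frac{1}{\sigma}\cdot\frac{\binom{2h}{h-s}}{\binom{2h}{h}}\cdot\frac{2^{R(h,0)}}{\binom{n}{h-s}}.
\label{e:wsigma}
\end{equation}

Let $y=(h+s)/p$, and note that $1-y=u/p\ge\eps$.
Some $s$ elements of $E\setminus C$ extend $C$ to a spanning set, and each of them lies in $X_{h,0}$ with probability $y$.
Hence, $R(h,0)\ge r-(1-y)s$. We also have
\begin{equation}
\frac{\binom{2h}{h-s}\binom{n}{h}}{\binom{n}{h-s}\binom{2h}{h}}=\prod_{j=h-s}^{h-1}\frac{n-j}{2h-j}\ge y^{-s}\ge e^{(1-y)s}.
\label{e:ratio}
\end{equation}
Since $1-\ln2>0.3$, we derive from \eqref{e:wsigma} that
\[w_\sigma(C)\gtrsim\frac{2^re^{0.3\eps s}}{\sigma\binom{n}{h}}.\]
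For each $\sigma$, the values of $w_\sigma$ on all circuits sum to at most one by Lemma~\ref{l:sum}.
If $\sigma=2^a/\eps$ with $a\ge1$, then $\eps s>2^{a-1}$.
It follows that the number of circuits that are not exceptional is at most an absolute constant times
\[\frac{1}{\eps\,2^r}\binom{n}{h}\left(1+\sum_{a\ge1}2^ae^{-0.3\cdot2^{a-1}}\right).\]
The series converges, which establishes \eqref{e:main}.

\section{Proof of Lemma~\ref{l:codim}}
\label{s:codim}

We keep the notation of Section~\ref{s:proof}; the only property of $\eps_0$ that we use is $\eps_0\le1/10$.
Given a circuit $C$, let $E_q$ be a random subset of $E\setminus C$ containing each element independently with probability $q$.
The \emph{nullity} of a set $X$ is $|X|-\dim\spn{X}$.
We call $C$ \emph{exceptional} if $s\le h^{1/20}$ and $E_{2/5}$ has nullity at most one with probability less than $\exp(-h^{1/10})$.

To count the exceptional circuits, choose a uniformly random set $S\subseteq E$ of size $2h$ and output a uniformly random circuit contained in $S$.
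Let $C$ be exceptional, condition on $C\subseteq S$, and let $X=S\setminus C$.
Every circuit meets $X$ in a set of nullity at most one.
At most two circuits in $S$ meet $X$ in the same set, since the only cycles in $C$ are $\emptyset$ and $C$.
So, $S$ contains at most $2^{h+s+1}g(X)$ circuits, where $g(X)$ is the proportion of the subsets of $X$ with nullity at most one.

A uniformly random subset of $X$ is, given its size, uniformly distributed in $E\setminus C$,
and its size is binomial with mean $(h+s)/2\ge0.45p$.
By the Chernoff bound, it can be coupled with $E_{2/5}$ so that it contains $E_{2/5}$ with probability $1-e^{-\Omega(h)}$.
Hence, $\EE g(X)\lesssim\exp(-h^{1/10})$.
By Jensen's inequality and \eqref{e:ratio}, the circuit $C$ is the output with probability at least
\[\frac{\binom{2h}{h-s}}{\binom{n}{h-s}}\cdot\frac{1}{2^{h+s+1}\,\EE g(X)}\gtrsim\frac{2^{h-s}\exp(h^{1/10})}{\sqrt{h}\binom{n}{h}}\gtrsim\frac{2^r}{\binom{n}{h}}.\]
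This gives the claimed bound on the number of exceptional circuits.

Now fix a circuit $C$ that is not exceptional and an integer $m$ as in the lemma.
Fix also the order of $C$, write $Y=Y_m$ and $Z=\{z_1,\ldots,z_i\}$, and
let $L$ be the space of linear functionals on $\FF_2^r$ that vanish on $Y$.
Since $2^{d_m}$ is the number of functionals vanishing on $U_m+\spn{Y}$,
\[\EE\,2^{d_m}=\sum_{\chi\in L}P(\chi),\qquad\mbox{where}\quad P(\chi)=\PP\bigl(\chi(x_j)=\chi(z_j)\mbox{ for all }j\le i\bigr).\]
Choose $c\in\FF_2$. For $\chi\in L$, let $a=a(\chi)$ and $b=b(\chi)$ be the numbers of elements of $Z$ and of $E\setminus C$, respectively,
on which $\chi$ differs from $c$, and let $\rho=b/p$.
We will repeatedly use that at most $2^s$ functionals in $L$ have the same restriction to $Z$.

By symmetry, $P(\chi)\le1/\binom{i}{a}$, and so $\EE\,2^{d_m}\le2^s(i+1)\le2^sh$.
This is enough unless $m<h^{1/10}$, which we assume from now on. We then have
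\[s<h^{1/20},\qquad\eps>h^{-1/20},\qquad h/2\le i\le(1-\eps)p\qquad\mbox{and}\qquad p\le3h.\]
Standard estimates on the largest binomial probability give
\[P(\chi)=\frac{\binom{p-i}{b-a}}{\binom{p}{b}}=\rho^a(1-\rho)^{i-a}\,\frac{\PP(\Bin(p-i,\rho)=b-a)}{\PP(\Bin(p,\rho)=b)}\lesssim\frac{\rho^a(1-\rho)^{i-a}}{\sqrt{\eps}},\]
where $0^0=1$.
Every $\chi$ has $\rho\le1/2$ for at least one choice of $c$.
As $\eps^{-5/2}\le m^{10}$, it suffices to prove for each $c$ that
\begin{equation}
2^{-s}\sum_{\chi\in L,\;\rho\le1/2}\rho^a(1-\rho)^{i-a}\lesssim\eps^{-2}.
\label{e:goal}
\end{equation}

We first show that the following holds for all $\theta\in(0,1]$ and $\gamma\in(0,1/10]$:
\begin{equation}
2^{-s}\sum_{\chi\in L}\theta^a(1-\gamma)^{b}(1+\gamma\theta)^{p-b}\le(1+\theta)^i\exp\left(\min\{40\gamma h^{1/10},\theta h^{3/5}\}\right).
\label{e:key}
\end{equation}
Write $\rk X$ and $\nul X$ for the rank and the nullity of $X\subseteq E\setminus C$ in the quotient $\FF_2^r/\spn{Y}$, which has dimension $i+s-1$.
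The functionals in $L$ equal to $c$ on $X$, if there are any, form an affine space of dimension $i+s-1-\rk X$.
Their restrictions to $Z$ form an affine space of dimension $i+s-1-\rk X-\kappa$ for some $\kappa\le s$, and each restriction appears $2^\kappa$ times.
An affine space of dimension $j$ projects bijectively onto some $j$ coordinates.
Hence, the sum of $\theta^a$ over these functionals is at most
\[2^\kappa(1+\theta)^{i+s-1-\rk X-\kappa}\le2^s(1+\theta)^{i-\rk X}.\]
Multiply this inequality by $(1+\theta)^{\rk X}=(1+\theta)^{|X|-\nul X}$ and take the expectation over $X=E_\gamma$.
The right side becomes $2^s(1+\theta)^i$, and a functional $\chi$ contributes
\[\theta^a(1-\gamma)^b(1+\gamma\theta)^{p-b}\;\EE(1+\theta)^{-\nul X'}\]
to the left side, where $X'$ contains each $x\in E\setminus C$ with $\chi(x)=c$ independently with probability $\gamma(1+\theta)/(1+\gamma\theta)\le2\gamma$.
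Nullity is monotone, so the last expectation is at least $\EE(1+\theta)^{-\nul E_{2\gamma}}$. We bound this from below in two ways.

Since $C$ is not exceptional and $|Y|\le m$, we have $\nul E_{2/5}\le m+1$ with probability at least $\exp(-h^{1/10})$.
Keeping each element of $E_{2/5}$ with probability $1/2$, we get
\begin{equation}
\PP(\nul E_{1/5}=0)\ge2^{-m-1}\exp(-h^{1/10})\ge\exp(-2h^{1/10}).
\label{e:indep}
\end{equation}
The union of $\lfloor1/(10\gamma)\rfloor\ge1/(20\gamma)$ independent copies of $E_{2\gamma}$ is distributed as $E_q$ for some $q\le1/5$,
and if the union has nullity zero, then so has every copy.
Therefore, $\PP(\nul E_{2\gamma}=0)\ge\exp(-40\gamma h^{1/10})$, which gives the first term of the minimum in \eqref{e:key}.
Next, one element changes the nullity by at most one, so the bounded differences inequality~\cite{McD} gives
\[\PP(\nul E_{1/5}=0)\le\exp\left(-2(\EE\nul E_{1/5})^2/p\right).\]
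Together with \eqref{e:indep}, this yields $\EE\nul E_{2\gamma}\le\EE\nul E_{1/5}\le h^{3/5}$, and Jensen's inequality gives the second term.
This proves \eqref{e:key}.

We now deduce \eqref{e:goal}.
Set $\eta=1-2\rho$ and $\xi=1-2a/i$, and consider first the functionals with $0\le\eta\le h^{-1/3}$.
Let $\nu$ be the measure on $L$ that gives mass $2^{-s-i}$ to each functional.
Hoeffding's inequality gives $\nu(|\xi|\ge t)\le2e^{-it^2/2}$ for $t\ge0$.
If $0<t\le h^{-1/3}$ and $\eta\ge t$, then
\[(1-t)^b(1+t)^{p-b}=(1-t^2)^{p/2}\left(\frac{1+t}{1-t}\right)^{\eta p/2}\gtrsim e^{pt^2/2}.\]
So, \eqref{e:key} with $\theta=1$ and $\gamma=t$ shows that $\nu(\eta\ge t)\lesssim e^{-pt^2/2}$ for such $t$.
Since $\ln(1+x)\le x-x^2/2+x^3/3$ for $x>-1$, the functionals under consideration satisfy
\begin{align*}
2^i\rho^a(1-\rho)^{i-a}=(1-\eta)^a(1+\eta)^{i-a}&\lesssim e^{i(\xi^2-(\xi-\eta)^2)/2}\\
&\le e^{(1-\eps^2/16)i\xi^2/2}+e^{(1-\eps/2)p\eta^2/2}.
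\end{align*}
Indeed, the first summand suffices if $|\xi-\eta|\ge\eps|\xi|/4$.
Otherwise, $\eta\ge(1-\eps/4)|\xi|$, and the second summand suffices because $i\le(1-\eps)p$.
Integrating with respect to $\nu$ and using the two tail bounds, we find that these functionals contribute $O(\eps^{-2})$ to \eqref{e:goal}.

The functionals with $b=0$ contribute at most one.
It remains to consider a fixed value $b\ge1$ such that $\eta>h^{-1/3}$. Set
\[\tau=\frac{\eta}{10},\qquad\theta=\frac{\rho e^\tau}{1-\rho},\qquad\gamma=(1-\rho)(1-e^{-\tau})\qquad\mbox{and}\qquad A=1-\rho+\rho e^\tau.\]
Then $\theta\le\min\{1,3\rho\}$ and $\gamma\le\tau\le1/10$.
Moreover, $1+\gamma\theta=(1-\rho)(1+\theta)=A$ and $1-\gamma=e^{-\tau}A$.
Since $\rho\ge1/4$ or $\tau\ge1/20$, the minimum in \eqref{e:key} is $O(\rho\tau h^{3/5})$.
Restricting \eqref{e:key} to this value of $b$, we get
\[2^{-s}\sum_{b(\chi)=b}\rho^a(1-\rho)^{i-a}e^{\tau(a-\rho i)}\le\exp\left(-(p-i)(\ln A-\rho\tau)+O(\rho\tau h^{3/5})\right).\]
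Taylor's theorem gives $\ln A-\rho\tau\ge\rho\tau^2/5$.
As $p-i\ge\eps i$, $\eps i\tau\gtrsim h^{37/60}$ and $h$ is large, the right side is at most $\exp(-\eps\rho\tau^2i/10)$.

Let $\Delta=\eps\rho\tau i/20$.
By the last estimate, the functionals with this $b$ and $a\ge\rho i-\Delta$ contribute at most $\exp(-\eps\rho\tau^2i/20)$ to \eqref{e:goal}.
Those with $a<\rho i-\Delta$ contribute at most
\[\PP(\Bin(i,\rho)<\rho i-\Delta)\le\exp(-\eps^2\rho\tau^2i/800).\]
Both bounds are $\exp(-\Omega(\eps^2b))$ if $\rho<1/4$, and they are $\exp(-\Omega(h^{7/30}))$ if $\rho\ge1/4$.
Their sum over all $b\le3h$ is $O(\eps^{-2})$.
This proves \eqref{e:goal}, and with it Lemma~\ref{l:codim} and Theorem~\ref{t:main}.

\begin{thebibliography}{99}

\bibitem{Agr}
E.~Agrell:
On the Voronoi neighbor ratio for binary linear block codes,
IEEE Trans. Inform. Theory 44 (1998), 3064--3072.

\bibitem{A1}
A.~Alahmadi, R.~E.~L.~Aldred, R.~dela Cruz, P.~Sol\'e and C.~Thomassen:
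The maximum number of minimal codewords in long codes,
Discrete Appl. Math. 161 (2013), 424--429.

\bibitem{A2}
A.~Alahmadi, R.~E.~L.~Aldred, R.~dela Cruz, P.~Sol\'e and C.~Thomassen:
The maximum number of minimal codewords in an $[n,k]$-code,
Discrete Math. 313 (2013), 1569--1574.

\bibitem{AB}
A.~Ashikhmin and A.~Barg:
Minimal vectors in linear codes,
IEEE Trans. Inform. Theory 44 (1998), 2010--2017.

\bibitem{CCZ}
K.~Chandrasekaran, C.~Chekuri and W.~Zhu:
Random deletion for circuits in regular matroids,
arXiv:2610.33918.

\bibitem{CK}
R.~dela Cruz and S.~Kurz:
On the maximum number of minimal codewords,
arXiv:2010.10762.

\bibitem{DSL}
Gy.~D\'osa, I.~Szalkai and C.~Laflamme:
The maximum and minimum number of circuits and bases of matroids,
Pure Math. Appl. 15 (2004), 383--392.

\bibitem{Hwa}
T.-Y.~Hwang:
Decoding linear block codes for minimizing word error rate,
IEEE Trans. Inform. Theory 25 (1979), 733--737.

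\bibitem{KS}
D.~R.~Karger and C.~Stein:
A new approach to the minimum cut problem,
J. ACM 43 (1996), 601--640.

\bibitem{KNV}
D.~Kr\'al', S.~Norin and J.~Volec:
A bound on the inducibility of cycles,
J. Combin. Theory Ser. A 161 (2019), 359--363.

\bibitem{Mas}
J.~L.~Massey:
Minimal codewords and secret sharing,
in: Proc. 6th Joint Swedish-Russian International Workshop on Information Theory (1993), 276--279.

\bibitem{McD}
C.~McDiarmid:
On the method of bounded differences,
in: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141 (1989), 148--188.

\end{thebibliography}
\end{document}
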